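\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand\defeq{\overset{\text{def}}=}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\re}{Re}
\newcommand\bZ{\mathbb Z}
\newcommand\bQ{\mathbb Q}
\newcommand\bC{\mathbb C}
\newcommand\bF{\mathbb F}
\newcommand\cK{\mathcal K}
\newcommand\cO{\mathcal O}
\newcommand\cR{\mathcal R}
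\newcommand\cU{\mathcal U}
\newcommand\fa{\mathfrak a}
\newcommand\fd{\mathfrak d}
\newcommand\fe{\mathfrak e}
\newcommand\ff{\mathfrak f}
\newcommand\fm{\mathfrak m}
\newcommand\p{\mathfrak p}
\newcommand\q{\mathfrak q}
\newcommand\fQ{\mathfrak Q}
\newcommand\fG{\mathfrak G}
\newcommand\fN{\mathfrak N}

\begin{document}

\title{Extensions of $\bQ$ of cohomological dimension one with bounded root discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Extending the constants of a global function field makes all its residue fields algebraically closed and introduces no ramification. We give a positive answer to the following question on number fields: ``Can all residue fields of $\bQ$ be made algebraically closed by an algebraic extension of finite root discriminant?'' The extension that we construct is tamely ramified, lies in the solvable closure of $\bQ$ and has root discriminant less than $33496$. Its cohomological dimension is one. In particular, every central simple algebra over $\bQ$ is split by a number field of root discriminant less than $33496$.
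\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The root discriminant of a number field $K$ is $\rd(K)\defeq|d_K|^{1/[K:\bQ]}$. For an algebraic extension $\cK$ of $\bQ$, let $\rd(\cK)$ be the supremum of $\rd(K)$ over the number fields $K\subset\cK$.

When the constants of a global function field are extended to $\overline{\bF}_p$, every residue field becomes algebraically closed and the cohomological dimension drops to one, although the extension is unramified. Over $\bQ$, the usual substitutes for this extension are the cyclotomic $\widehat{\bZ}$-extension, the maximal abelian extension (cf. \cite{Iwasawa}) and the abelian fields of \cite{Uchida}. Like all infinite abelian extensions, they have infinite root discriminant.

Infinite extensions of finite root discriminant exist by \cite{Golod-Shafarevich}, and the decomposition of primes in them is studied in \cite{Ihara}, \cite{Tsfasman-Vladut}, \cite{Schmidt}, \cite{Lebacque} and \cite{HMR}. For example, Lebacque makes the residue degrees infinite above any finite set of primes, and asks for an infinite number field with only one non-zero Tsfasman-Vl\u adu\c t invariant. The examples in these papers are built from pro-$l$ towers, so that only finitely many prime numbers divide their residue degrees. We consider the following much stronger question, which we have not seen in print in this form:

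{\it Is there an algebraic extension $\cK$ of $\bQ$ with $\rd(\cK)<\infty$ all of whose residue fields are algebraically closed? In particular, can an algebraic extension of $\bQ$ of finite root discriminant have cohomological dimension one?}

To answer it, we start from a pro-$2$ tower and ramify further at primes which account for a very small part of the degree. Towers with ramification of this kind occur in \cite{Duursma-Poonen-Zieve} for function fields; see also \cite[\S 2]{Lebacque}, and \cite{Heights} for other non-Galois fields of finite root discriminant. The difficulty is to reach \emph{every} prime above a given $p$ with so little ramification.

In \S 1, we study the maximal totally real pro-$2$ extension of $\bQ$ unramified outside $\{3,5,7,11,29\}$. Using a criterion of \cite{Labute-Minac}, we show that it has a quadratic extension with any prescribed additional ramification. This is a form of the $K(\pi,1)$-property of \cite{Schmidt}.

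In \S 2, we prove a prime number theorem for the layers of such a tower (Theorem \ref{2.4}). In a layer of degree $n$, it applies to primes of norm $e^{\delta n}$ for any fixed $\delta>0$, and to characters with many Galois conjugates. The proof combines the large sieve of \cite{Gallagher} and \cite{Weiss} with the multiplicity of zeros in Galois extensions, an idea from \cite{Stark}.

In \S 3, we apply these results to ray class fields of CM fields and obtain the main result (Theorem \ref{3.4}):
{\it For every $\varepsilon>0$, there is a totally imaginary, tamely ramified extension $\cK$ of $\bQ$, contained in the solvable closure of $\bQ$, such that $\rd(\cK)\leq 33495+\varepsilon$ and all residue fields of $\cK$ are algebraically closed.}

In \S 4, we deduce that $\cK$ has cohomological dimension one, that homogeneous spaces of connected linear groups have points over fields of bounded root discriminant (Corollary \ref{4.2}), and that Iwasawa's freeness theorem holds over $\cK$ (Corollary \ref{4.3}).

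The proofs use no hypothesis on zeros of $L$-functions. We do not decide whether $\cK$ can be taken to be Galois over $\bQ$, or unramified over a number field.

\section*{Notations}
\begin{itemize}[leftmargin=*]
\item
Algebraic extensions of $\bQ$ are taken inside a fixed $\overline{\bQ}$. The Galois group of $L/K$ is denoted by $G(L/K)$, and the absolute Galois group of $K$ by $G_K$. For a profinite group $G$, we put $H^i(G)\defeq H^i(G,\bF_2)$ and $h^i(G)\defeq\dim H^i(G)$.

\item
A prime always means a nonarchimedean prime. Its residue degree is taken over $\bQ$ unless we say otherwise. If $T$ is a set of primes of $K$ and $L\supset K$, then $T(L)$ denotes the set of primes of $L$ above $T$. The norm of an ideal $\fa$ is $\fN\fa$.

\item
The \emph{weight} of a finite set $T$ of primes of a number field $K$ is
$$
\wt(T)\defeq\sum_{\q\in T}\frac{[K_\q:\bQ_q]}{[K:\bQ]}\log q,
$$
where $q$ is the prime number below $\q$. Let $L/K$ be finite. Then $\wt(T(L))=\wt(T)$. If $T$ is the set of primes below a finite set $T'$ of primes of $L$, then $\wt(T)\leq[L:K]\wt(T')$.

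\item
Throughout, $S\defeq\{3,5,7,11,29\}$, so that $\wt(S)=\log 33495$. For a number field $K$, let $\ex(K)$ be the weight of the set of primes of $K$ which are ramified over $\bQ$ and do not lie above $S$. A compositum of unramified extensions of $\bQ_q$ is unramified, so $\ex(K_1K_2)\leq\ex(K_1)+\ex(K_2)$. If $K/\bQ$ is tamely ramified, the formula for the different gives
\begin{equation}\label{eq:rd}
\log\rd(K)\leq\log 33495+\ex(K).
\end{equation}

\item
A \emph{tower} over a number field $F$ is an infinite Galois pro-$2$ extension $F_\infty/F$ in which only finitely many primes ramify, none of them above $2$. It is tamely ramified, so $\rd(F_\infty)<\infty$. By class field theory, it has the following property.

$(\ast)$ If $F'/F$ is a finite subextension, then the maximal abelian subextension of $F_\infty/F'$ is finite.

\item
A \emph{character} of a number field is an idele class character $\chi$ of finite order. We regard it as a primitive character on ideals, with conductor $\ff_\chi$. We put $\delta_\chi=1$ if $\chi$ is trivial and $\delta_\chi=0$ otherwise.

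\item
The group of roots of unity of $K$ is $\mu(K)$, and $\mu_m$ is the group of $m$-th roots of unity. In a CM field, a bar denotes complex conjugation.
\end{itemize}

\section{A totally real tower of cohomological dimension two}

Let $\cR$ be the maximal totally real pro-$2$ extension of $\bQ$, and $\Omega$ its maximal subextension unramified outside $S$. Put $G\defeq G(\Omega/\bQ)$ and $N\defeq G(\cR/\Omega)$. The group $N$ is topologically generated by the inertia groups of the primes not above $S$.

Let $L\subset\Omega$ be a number field. Put $U\defeq G(\Omega/L)$ and $\fG\defeq G(\cR/L)$. Let $J$ be the idele group of $L$ and $J_\infty$ its archimedean part, and put
$$
\cU\defeq\prod_{\q\notin S(L)}\cO_\q^\times\subset J,\qquad
R\defeq\Hom_{cts}(\cU,\bF_2)=\bigoplus_{\q\notin S(L)}\Hom_{cts}(\cO_\q^\times,\bF_2).
$$
Since $\cR$ is also the maximal totally real pro-$2$ extension of $L$, the group $H^1(\fG)$ is the dual of the compact group $C\defeq J/J^2L^\times J_\infty$.

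Let $\psi\in H^1(N)^U$ and $\q\notin S(L)$. The inertia subgroup of $G_{L_\q}$ maps to $N$, and the restriction of $\psi$ to it is $G_{L_\q}$-invariant. As $H^2(\widehat{\bZ})=0$, this restriction extends to $G_{L_\q}$, uniquely up to an unramified character. It therefore defines a character of $\cO_\q^\times$, which is trivial for almost all $\q$. We obtain an injective homomorphism
$$
\ram:H^1(N)^U\longrightarrow R.
$$

The first lemma is Shafarevich's bound for the number of relations (cf. \cite[Chapter 11]{Koch}), together with the case of equality.

\begin{lem}\label{1.1}
We have $h^2(U)\leq h^1(U)+[L:\bQ]-1$. If equality holds, then $\ram$ is bijective.
\end{lem}
\begin{proof}
Let $V_0\subset L^\times/L^{\times2}$ consist of the classes with even valuation at every prime, and let $V\subset V_0$ consist of those which are squares at every prime of $S(L)$. Since $L$ is totally real, $\dim V_0=[L:\bQ]+\dim\Cl(L)/2$. Class field theory gives an exact sequence
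$$
0\to V\to V_0\to\prod_{\q\in S(L)}\cO_\q^\times/\cO_\q^{\times2}\to U^{\mathrm{ab}}/2\to\Cl(L)/2\to0.
$$
Hence $h^1(U)=\#S(L)-[L:\bQ]+\dim V$.

An element of $L^\times$ which is a square at every prime is a square, so the kernel of $\cU/\cU^2\to C$ is isomorphic to $V$. Dually, the cokernel of $H^1(\fG)\to R$ has dimension $\dim V$. This map factors through $\ram$. By the exact sequence
$$
H^1(\fG)\to H^1(N)^U\to H^2(U)\to H^2(\fG),
$$
the kernel of $H^2(U)\to H^2(\fG)$ has dimension at most $\dim V$, with equality only if $\ram$ is surjective.

The map $H^2(\fG)\to H^2(G_L)=\Br(L)[2]$ is injective. Indeed, take a central extension by $\bZ/2$ of a finite quotient of $\fG$, and suppose that the corresponding embedding problem for $G_L$ has a weak solution. This solution sends all complex conjugations into $\bZ/2$. After a twist by a quadratic character with suitable signs, it kills them, and then it factors through $\fG$.

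Finally, a Brauer class coming from $H^2(U)$ is trivial at the real places and at the primes outside $S(L)$. By reciprocity, the image of $H^2(U)$ in $\Br(L)$ has dimension at most $\#S(L)-1$. Adding the two bounds gives both assertions.
\end{proof}

\begin{prop}\label{1.2}
\begin{itemize}
\item[(i)] For every number field $L\subset\Omega$, the map $\ram$ is bijective.
\item[(ii)] For every prime number $q\notin S$, there is a tower $\Omega'\subset\Omega$ over $\bQ$ in which $q$ has finite residue degree.
\item[(iii)] For $p\in S$, the classes of $5,29,21,33$ generate $\bQ_p^\times/\bQ_p^{\times2}$.
\end{itemize}
\end{prop}
\begin{proof}
By Kummer theory, $H^1(G)$ consists of the classes of the positive divisors of $33495$ which are $\equiv1\pmod4$. Thus $H^1(G)=A\oplus B$, where $A=\langle5,29\rangle$ and $B=\langle21,33\rangle$. The quaternion algebras $(5,5)$, $(5,29)$ and $(29,29)$ over $\bQ$ are split. The algebras
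$$
(5,21),\quad(5,33),\quad(29,21),\quad(29,33)
$$
are ramified exactly at $\{3,7\}$, $\{3,5\}$, $\{3,29\}$ and $\{3,11\}$, respectively. So for $p\in S$ there are $a\in A$ and $b\in B$ with $(a,a)_p=1$ and $(a,b)_p=-1$. Such $a$ and $b$ are independent in $\bQ_p^\times/\bQ_p^{\times2}$, which has order $4$. This proves (iii).

The four algebras above are independent in $\Br(\bQ)$, and $h^2(G)\leq4$ by Lemma \ref{1.1}. Hence $h^2(G)=4$ and $H^2(G)$ embeds in $\Br(\bQ)$. It follows that the cup product is zero on $A\times A$ and maps $A\otimes B$ onto $H^2(G)$. By \cite[Theorem 1.1]{Labute-Minac}, a finitely generated pro-$2$ group with $H^2\neq0$ and with such a decomposition of $H^1$ is mild, and by the same paper a mild group has cohomological dimension $2$. The Euler characteristic of $G$ is $1-4+4=1$, so
$$
1-h^1(U)+h^2(U)=[G:U]=[L:\bQ].
$$
Now (i) follows from Lemma \ref{1.1}.

For (ii) we cut $G$ by a power of a Frobenius element, as in \cite{HMR}. Choose generators $x_1,x_2,y_1,y_2$ of $G$ dual to $5,29,21,33$, and four defining relators. Expand the relators in $\bF_2\langle\!\langle X_1,X_2,Y_1,Y_2\rangle\!\rangle$, where $x_i=1+X_i$ and $y_i=1+Y_i$. No linear term occurs. The quadratic coefficients are values of the cup product (\cite[(3.9.13)]{NSW}), so no term $X_iX_j$ occurs either. Give $X_i$ degree $2$ and $Y_i$ degree $3$. Then $r-1$ has only terms of degree at least $5$, for each relator $r$. A $2^a$-th power has degree at least $2^a$ in the same sense.

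The weighted Golod-Shafarevich criterion (\cite[\S4]{Ershov}) states that a pro-$2$ group with generators of degrees $d_i$ and relators of degrees at least $e_i$ is infinite if $1-\sum t^{d_i}+\sum t^{e_i}<0$ for some $t\in(0,1)$. The polynomial
$$
1-2t^2-2t^3+4t^5=(1-2t^2)(1-2t^3)
$$
is negative at $t=3/4$, and it stays so after adding $t^{2^a}$ if $a$ is large. Hence the quotient of $G$ by the closed normal subgroup generated by $\Frob_q^{2^a}$ is infinite.
\end{proof}

For a prime $\q$ of $L$ not above $S\cup\{2\}$, let $\psi_\q\in H^1(N)^U$ be the element whose image under $\ram$ is the quadratic residue character of $\cO_\q^\times$. It defines a quadratic extension of $\Omega$ in $\cR$, which is Galois over $L$ and unramified outside $S(L)\cup\{\q\}$.

Let $p$ be a prime number which splits completely in $\Omega$. Then $p\notin S\cup\{2\}$, since $2$ is inert in $\bQ(\sqrt5)$. The decomposition groups above $p$ lie in $N$. So for a prime $\p\neq\q$ of $L$ above $p$, the value $\psi_\q(\Frob_\p)\in\bF_2$ is defined.

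\begin{lem}\label{1.3}
Let $p$ split completely in $\Omega$, and let $L\subset\Omega$ be a finite Galois extension of $\bQ$. For each prime $\p$ of $L$ above $p$, there is a unique $\pi_\p\in L^\times/L^{\times2}$ such that
\begin{equation}\label{eq:pi}
(-1)^{\psi_\q(\Frob_\p)}=\Bigl(\frac{\pi_\p}{\q}\Bigr)\qquad\text{for all $\q$ not above $S\cup\{2,p\}$.}
\end{equation}
It has odd valuation at $\p$ and at no other prime, and $\sigma\pi_\p=\pi_{\sigma\p}$ for $\sigma\in G(L/\bQ)$.
\end{lem}
\begin{proof}
Each $\psi\in H^1(N)^U$ restricts to a character of $G_{L_\p}$, that is, of $L_\p^\times$. Its value at the uniformizer $p$ is a linear function of $\psi$. By Proposition \ref{1.2}(i), this is a linear function on $R$, so it is evaluation at some $u\in\cU$.

Let $\iota\in J$ have component $p$ at $\p$ and $1$ elsewhere. Every $\chi\in H^1(\fG)$ satisfies $\chi(\iota)=\chi(u)$, by the definition of $u$ applied to $\chi|_N$. Hence $\iota u$ is trivial in $C$, and there is $\pi_\p\in L^\times$ with $\pi_\p\in\iota uJ^2J_\infty$. It has the stated valuations, and the definition of $u$ applied to $\psi_\q$ gives \eqref{eq:pi}. Uniqueness follows from the Chebotarev density theorem. It implies the last assertion, since $\psi_{\sigma\q}(\Frob_{\sigma\p})=\psi_\q(\Frob_\p)$.
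\end{proof}

\section{Primes of small norm in a tower}

In this section, $F_\infty/F$ is a tower and $(F_j)_{j\geq1}$ is a sequence of finite Galois subextensions whose degrees $n=n_j\defeq[F_j:\bQ]$ tend to infinity. We have $\log|d_{F_j}|=O(n)$. All characters $\chi$ of $F_j$ that we consider satisfy $\log\fN\ff_\chi=O(n)$. Implied constants may depend on the tower and on the constant in this last bound, but not on $j$.

Let $\Lambda$ be the von Mangoldt function of $F_j$. Define a measure $\nu_\chi$ on $(0,\infty)$ by
$$
\int\varphi\,d\nu_\chi\defeq\frac1n\sum_{\fa}\frac{\Lambda(\fa)\chi(\fa)}{\fN\fa}\,\varphi\Bigl(\frac{\log\fN\fa}{n}\Bigr).
$$
A \emph{test function} is a continuous function with compact support in $(0,\infty)$. For a fixed test function, only ideals of norm at least $e^{\delta n}$ occur, for some $\delta>0$. The higher prime powers among them contribute
$$
\ll\frac{e^{-\delta n/4}}{n}\sum_{\q}\sum_{k\geq2}\frac{\log\fN\q}{\fN\q^{3k/4}}\ll e^{-\delta n/4}.
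$$
The $O(n)$ primes above a fixed finite set of prime numbers also contribute $o(1)$. We discard such terms when convenient.

Below, $\rho$ runs over the non-trivial zeros of $L(s,\chi)$, with multiplicity, and $z_\rho\defeq n(\rho-1)$.

\begin{lem}\label{2.1}
\begin{itemize}
\item[(i)] For $x>0$, we have $\nu_1((0,x])\ll1+x$.
\item[(ii)] For $1\leq r\leq n$, we have $\#\{\rho:|z_\rho|\leq r\}\ll r$ and $\sum_{|z_\rho|>r}|z_\rho|^{-2}\ll1/r$.
\item[(iii)] For fixed $z$ with $\re z>0$, we have
$$
\int te^{-zt}\,d\nu_\chi(t)=\frac{\delta_\chi}{z^2}-\sum_\rho\frac1{(z-z_\rho)^2}+O\Bigl(\frac1n\Bigr).
$$
\end{itemize}
\end{lem}
\begin{proof}
The Hadamard factorization (\cite[\S5]{Lagarias-Odlyzko}) gives
\begin{align*}
\frac{L'}{L}(s,\chi)={}&b_\chi+\sum_\rho\Bigl(\frac1{s-\rho}+\frac1\rho\Bigr)-\delta_\chi\Bigl(\frac1s+\frac1{s-1}\Bigr)\\
&-\frac12\log(|d_{F_j}|\fN\ff_\chi)-\frac{\gamma_\chi'}{\gamma_\chi}(s).
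\end{align*}
Here $\re b_\chi=-\sum_\rho\re(1/\rho)$, and $\gamma_\chi$ is a product of $n$ factors $\pi^{-(s+a)/2}\Gamma((s+a)/2)$ with $a\in\{0,1\}$. Differentiating at $s=1+z/n$ and dividing by $n^2$, we get (iii).

Let $1<s\leq2$. Every $\re(s-\rho)^{-1}$ is positive. Taking real parts, first for the trivial character and then for $\chi$, we get
$$
\Bigl|\frac{L'}{L}(s,\chi)\Bigr|\leq-\frac{\zeta_{F_j}'}{\zeta_{F_j}}(s)\leq\frac1{s-1}+O(n),\qquad
\sum_\rho\re\frac1{s-\rho}\leq\frac2{s-1}+O(n).
$$
The first bound with $s=1+1/(n(1+x))$ gives (i). In the second, take $s=1+r/n$. A zero with $|z_\rho|\leq r$ contributes at least $n/(4r)$, so there are $O(r)$ such zeros. With $s=2$, a zero with $|z_\rho|>n$ contributes at least $n^2/(4|z_\rho|^2)$, so $\sum_{|z_\rho|>n}|z_\rho|^{-2}\ll1/n$. Dyadic summation over $r<|z_\rho|\leq n$ completes (ii).
\end{proof}

\begin{lem}\label{2.2}
Let $r\geq1$. For large $j$, the function $\zeta_{F_j}$ has no zero with $|z_\rho|\leq r$.
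\end{lem}
\begin{proof}
We have $\zeta_{F_j}(s)=\prod_\tau L(s,\tau)^{\dim\tau}$, where $\tau$ runs over the irreducible representations of the $2$-group $G(F_j/F)$. Each $\tau$ is induced from a character of a subextension of degree $\dim\tau$. So $L(s,\tau)$ is holomorphic for $s\neq1$. Hence a zero $\rho$ with $|z_\rho|\leq r$ is a zero of some $L(s,\tau)$, and its multiplicity in $\zeta_{F_j}$ is at least $\dim\tau$. By Lemma \ref{2.1}(ii), $\dim\tau\ll r$.

By Hermite's theorem and $(\ast)$, only finitely many representations $\tau$ of $G(F_\infty/F)$ arise in this way. Their $L$-functions have no zero in some fixed neighbourhood of $1$, whereas $|\rho-1|\leq r/n$.
\end{proof}

\begin{lem}\label{2.3}
Let $\chi_j$ be a character of $F_j$, and $X_j$ the set of its conjugates under $G(F_j/F)$. There is a constant $B$ such that, for every test function $\varphi$ supported in $(B,\infty)$,
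$$
\Bigl|\int\varphi\,d\nu_{\chi_j}\Bigr|^2\ll_\varphi\frac1{\#X_j}+o(1).
$$
\end{lem}
\begin{proof}
We first count ideals with a smooth weight. Let $\omega$ be the convolution of $n+2$ copies of the uniform probability density on $[-1,1]$. It is supported in $[-3n,3n]$, and $\int\omega(u)e^{su}du=(s^{-1}\sinh s)^{n+2}$. Let $\theta$ be either the constant function $1$ on ideals, or the function $\chi\overline{\chi'}$ for distinct $\chi,\chi'\in X_j$. In the second case, $\theta$ is a non-principal ray class character to a modulus of norm $e^{O(n)}$. For real $x$,
$$
\sum_\fa\frac{\theta(\fa)}{\fN\fa}\,\omega(\log\fN\fa-x)=\frac1{2\pi i}\int_{\re s=1}L(1+s,\theta)\,e^{sx}\Bigl(\frac{\sinh s}{s}\Bigr)^{n+2}ds.
$$
The functional equation gives $|L(-\frac12+it,\theta)|\leq e^{O(n)}(1+|t|)^n$; the missing Euler factors contribute $e^{O(n)}$. By the Phragm\'en-Lindel\"of principle, we may move the contour to $\re s=-3/2$. Let $\kappa$ be the residue of $\zeta_{F_j}$ at $1$. We obtain a constant $c>0$ with
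\begin{equation}\label{eq:count}
\Bigl|\sum_\fa\frac{\theta(\fa)}{\fN\fa}\,\omega(\log\fN\fa-x)-\delta_\theta\kappa\Bigr|\leq e^{cn-x}\qquad(x\geq0).
\end{equation}
Put $y\defeq e^{(c+4)n}$ and $H\defeq\sum_{\fN\fa\leq y}\fN\fa^{-1}$. Integrating \eqref{eq:count} for $\theta=1$ over $cn\leq x\leq(c+1)n$, we find $\kappa n\leq H+1\leq2H$.

Let $\lambda_\fd$ be Selberg's weights of level $y$. They are real, are supported on the squarefree ideals of norm at most $y$, and satisfy
$$
\lambda_{(1)}=1,\qquad|\lambda_\fd|\leq1,\qquad0\leq\sum_{\fd,\fe}\frac{\lambda_\fd\lambda_\fe}{\fN(\fd\cap\fe)}\leq\frac1H.
$$
There are at most $y^2\zeta_{F_j}(2)=e^{O(n)}$ ideals of norm at most $y$. Let $B>2c+11$, and let $\varphi$ be supported in $(B,B')$. Put
$$
W(\fa)\defeq\frac1{\fN\fa}\Bigl(\sum_{\fd\mid\fa}\lambda_\fd\Bigr)^2\int_{(B-3)n}^{(B'+3)n}\omega(\log\fN\fa-x)\,dx.
$$
Then $W\geq0$, and $W(\q)=1/\fN\q$ for every prime $\q$ with $Bn\leq\log\fN\q\leq B'n$. Expand the square, and apply \eqref{eq:count} with $x-\log\fN(\fd\cap\fe)$ in place of $x$. This gives
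$$
\sum_\fa\theta(\fa)W(\fa)=\delta_\theta\,\kappa n\,(B'-B+6)\sum_{\fd,\fe}\frac{\lambda_\fd\lambda_\fe}{\fN(\fd\cap\fe)}+O(e^{(c'-B)n}),
$$
where $c'$ does not depend on $B$ or $B'$. Fix $B$ with $B\geq c'+1$ as well.

Consider the vectors $(\chi(\fa)W(\fa)^{1/2})_\fa$ for $\chi\in X_j$. Their Gram matrix has diagonal entries $O_\varphi(1)$, because $\kappa n\leq2H$, and off-diagonal entries $O(e^{-n})$. As $\#X_j\leq n$, its operator norm is $O_\varphi(1)$. Hence
$$
\sum_{\chi\in X_j}\Bigl|\sum_\q\frac{a_\q\chi(\q)}{\fN\q}\Bigr|^2\ll_\varphi\sum_\q\frac{|a_\q|^2}{\fN\q},\qquad\text{where }a_\q\defeq\frac{\log\fN\q}{n}\,\varphi\Bigl(\frac{\log\fN\q}{n}\Bigr).
$$
The right-hand side is $O_\varphi(1)$ by Lemma \ref{2.1}(i). The Galois group preserves norms, so all the inner sums on the left are equal. Each is $\int\varphi\,d\nu_{\chi_j}+o(1)$, and the lemma follows.
\end{proof}

Lemma \ref{2.3} only sees primes of norm larger than $e^{Bn}$. Analytic continuation now carries it to the smaller primes.

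\begin{theorem}\label{2.4}
Let $\varphi$ be a test function.
\begin{itemize}
\item[(i)] We have $\int\varphi\,d\nu_1\to\int\varphi(t)\,dt$ as $j\to\infty$.
\item[(ii)] Let $\chi_j$ be characters of $F_j$ with $\log\fN\ff_{\chi_j}=O(n_j)$, whose numbers of conjugates under $G(F_j/F)$ tend to infinity. Then $\int\varphi\,d\nu_{\chi_j}\to0$.
\end{itemize}
\end{theorem}
\begin{proof}
In case (i), put $\chi_j=1$ and $\delta=1$. In case (ii), put $\delta=0$; here $\chi_j\neq1$ for large $j$. By Lemma \ref{2.1}(i), the measures $t\,d\nu_{\chi_j}(t)$ have total variation $O(x(1+x))$ on $[0,x]$. So it suffices to show that, if they converge vaguely on $[0,\infty)$ along a subsequence, the limit $\nu$ is $\delta t\,dt$.

By Lemma \ref{2.1}(ii), we may pass to a further subsequence along which the multisets $\{z_\rho\}$ converge to a discrete multiset $Z$ in the half-plane $\re z\leq0$, with $\sum_{w\in Z,\,|w|>1}|w|^{-2}<\infty$. The uniform tail bounds in Lemma \ref{2.1}(i) and (ii) allow us to pass to the limit in Lemma \ref{2.1}(iii):
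\begin{equation}\label{eq:limit}
\int e^{-zt}\,d\nu(t)=\frac{\delta}{z^2}-\sum_{w\in Z}\frac1{(z-w)^2}\qquad(\re z>0).
\end{equation}

In case (i), $Z$ is empty by Lemma \ref{2.2}. In case (ii), $\nu$ is supported in $[0,B]$ by Lemma \ref{2.3}, so the left-hand side of \eqref{eq:limit} is entire. The right-hand side is meromorphic on $\bC$, with a pole at every point of $Z$. So $Z$ is empty in this case too. Thus the Laplace transform of $\nu$ is $\delta/z^2$, and $\nu=\delta t\,dt$.
\end{proof}

\begin{cor}\label{2.5}
For each $j$, let $X_j$ be a non-empty finite set of characters of $F_j$. Suppose that:
\begin{itemize}
\item[(a)] $\log\fN\ff_\chi=O(n_j)$, uniformly for $\chi\in X_j$;
\item[(b)] the least number of $G(F_j/F)$-conjugates of an element of $X_j$ tends to infinity.
\end{itemize}
Let $P$ be a finite set of prime numbers and $\eta>0$. Then, for large $j$, there is a finite set $T$ of primes of $F_j$ not above $P$, with $\wt(T)\leq\eta$, such that at most $\eta\,\#X_j$ of the characters $\chi\in X_j$ satisfy $\chi(\q)=1$ for all $\q\in T$.
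\end{cor}
\begin{proof}
Enlarge $P$ so that $F_\infty/\bQ$ is unramified outside $P$. Choose $r\geq1$ with $(2/3)^r\leq\eta$, and a test function $\varphi\geq0$ of integral $1$ supported in $(0,\eta/r)$. Choose a random prime $\q$ of $F_j$ not above $P$, with probability proportional to
$$
\frac{\log\fN\q}{n\,\fN\q}\,\varphi\Bigl(\frac{\log\fN\q}{n}\Bigr).
$$
By Theorem \ref{2.4}(i), the sum of these numbers tends to $1$. Theorem \ref{2.4}(ii) holds for every choice of $\chi_j\in X_j$, so the expectation of $\chi(\q)$ tends to $0$ uniformly on $X_j$. Hence, for large $j$, each $\chi\in X_j$ satisfies $\chi(\q)=1$ with probability at most $2/3$.

Let $T$ consist of $r$ such primes, chosen independently. Each has weight $(\log\fN\q)/n\leq\eta/r$. The expected number of $\chi\in X_j$ equal to $1$ on $T$ is at most $(2/3)^r\#X_j$, so some choice of $T$ works.
\end{proof}

\begin{rem}\label{2.6}
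A zero-free half-plane for all Hecke $L$-functions, as announced in the preprint \cite{Liu}, would give Corollary \ref{2.5} by the explicit formula. We do not use it.
\end{rem}

\section{Extensions with ramification of small weight}

Our aim is to make the residue degrees above a prime number $p$ divisible by a given prime power, with $\ex$ arbitrarily small. We do so in a ray class field of a CM field in which no prime above $p$ is fixed by complex conjugation. The first proposition supplies the CM field.

\begin{prop}\label{3.1}
Let $p$ be a prime number and $\varepsilon>0$. There is a number field $F\subset\cR$, tamely ramified over $\bQ$, such that $\ex(F)\leq\varepsilon$ and every prime of $F$ above $p$ splits in $F(\sqrt{-3})$.
\end{prop}
\begin{proof}
If $p\in S$, then $F=\bQ(\sqrt5,\sqrt{29},\sqrt{21},\sqrt{33})$ works, by Proposition \ref{1.2}(iii). Let $p\notin S$. As $\bQ_p(\sqrt{-3})/\bQ_p$ is unramified, it suffices to make all residue degrees above $p$ even. If $p$ does not split completely in $\Omega$, a finite Galois subextension of $\Omega/\bQ$ does this. So suppose that $p$ splits completely in $\Omega$.

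By Lemma \ref{1.3} for $L=\bQ$, the class $\pi_p$ is not a square. Hence there is a prime number $q\notin S\cup\{2,p\}$ with $\psi_q(\Frob_p)\neq0$. For a number field $L\subset\Omega$, the injectivity of $\ram$ gives $\psi_q=\sum_{\q\mid q}\psi_\q$, where $\q$ runs over the primes of $L$ above $q$. Therefore:
\begin{equation}\label{eq:reserve}
\text{for every prime $\p\mid p$ of $L$, there is $\q\mid q$ with $\psi_\q(\Frob_\p)\neq0$.}
\end{equation}

By Proposition \ref{1.2}(ii), choose a tower $\Omega'\subset\Omega$ in which $q$ has finite residue degree $f_0$. Let $L_j$ be finite Galois subextensions of $\Omega'/\bQ$ of degrees $n_j\to\infty$. Let $X_j$ be the set of quadratic characters of $L_j$ attached to the classes $\pi_\p$, for $\p\mid p$. By Lemma \ref{1.3}, these $n_j$ characters are distinct and conjugate, and their conductors divide $4p$.

Apply Corollary \ref{2.5} with $P=S\cup\{2,p\}$ and a given $\eta>0$. By \eqref{eq:pi}, we obtain a field $L=L_j$ and a set $T$ with $\wt(T)\leq\eta$ such that, for all but at most $\eta n_j$ primes $\p\mid p$, some $\q\in T$ satisfies $\psi_\q(\Frob_\p)\neq0$. For each remaining $\p$, add to $T$ one prime given by \eqref{eq:reserve}. Each added prime has weight at most $f_0(\log q)/n_j$. Now $\wt(T)\leq\eta(1+f_0\log q)$, which is at most $\varepsilon$ for small $\eta$.

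The extension of $\Omega$ cut out by the $\psi_\q$ with $\q\in T$ is Galois over $L$ and unramified outside $S(L)\cup T$. In it, every $\p\mid p$ is unramified and has non-trivial Frobenius. Let $F/L$ be a finite Galois subextension with the same property. Then all residue degrees above $p$ are even, and $\ex(F)\leq\wt(T)$. Since $F\subset\cR$ is unramified above $2$, it is tamely ramified.
\end{proof}

\begin{lem}\label{3.2}
Let $M$ be a number field, $w$ a multiple of $\#\mu(M)$, $m$ a power of a prime number $l$, and $\gamma\in M^\times$.
\begin{itemize}
\item[(i)] If $\gamma$ is an $m$-th power in $M(\mu_{m^2})$, then $\gamma^w$ is an $m$-th power in $M$.
\item[(ii)] Let $\fQ\nmid l$ be a prime of $M(\mu_{m^2})$ at which $\gamma$ is a unit and not an $m$-th power residue. Then $m$ divides the order of $\gamma$ modulo $\fQ$.
\end{itemize}
\end{lem}
\begin{proof}
(i) The class of $\gamma$ lies in $H^1(\Delta,\mu_m)$, where $\Delta=G(M(\mu_{m^2})/M)$. Since $\Delta$ is abelian, this group is killed by $a-1$ whenever an element of $\Delta$ acts on $\mu_m$ by the $a$-th power. The greatest common divisor of $m$ and these numbers $a-1$ is $\#(\mu_m\cap M)$, which divides $w$.

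(ii) The multiplicative group of the residue field is cyclic of order divisible by $m^2$. So each of its elements of order not divisible by $m$ is an $m$-th power.
\end{proof}

The next proof uses elements of the form $\beta/\overline\beta$ to eliminate the units, a classical device in CM fields (cf. \cite{Amoroso-Dvornicich}).

\begin{prop}\label{3.3}
Let $F$ be a totally real number field, and $\p_0$ a prime of $M_0\defeq F(\sqrt{-3})$ with $\p_0\neq\overline{\p}_0$. Let $l^k$ be a prime power with $k\geq1$, and let $\varepsilon>0$. Then there are a finite Galois subextension $L$ of $\Omega/\bQ$ and a finite set $T$ of primes of $M\defeq M_0L$, with $\wt(T)\leq\varepsilon$, having the following property. In the ray class field of $M$ modulo $\fm\defeq\prod_{\q\in T}\q$, every prime above $\p_0$ has residue degree divisible by $l^k$.
\end{prop}
\begin{proof}
Let $p$ be the prime number below $\p_0$. Each field $M=M_0L$ is a CM field, Galois over $M_0$. So all primes $\p$ of $M$ above $\p_0$ have the same order in $\Cl(M)$, and the same residue degree $f$ over $\p_0$. If $l^k$ divides one of these two numbers for some $L$, then $T=\emptyset$ works. We assume from now on that this never happens.

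By $(\ast)$, the number $w\defeq\#\mu(M_0\Omega)$ is finite. Let $m$ be the product of $l^k$ and the $l$-part of $w$.

\medskip
\emph{Step 1. A criterion.}
For $\p\mid\p_0$, let $\Gamma_\p$ be the group of those $\gamma\in M^\times$ which satisfy $\gamma\overline\gamma=1$ and are units outside $\{\p,\overline\p\}$. By Kronecker's theorem, the kernel of $\ord_\p:\Gamma_\p\to\bZ$ is $\mu(M)$. If $\p^h=(\beta)$, then $\beta/\overline\beta\in\Gamma_\p$ has valuation $h$. So the image is $e\bZ$, where $e\geq1$ divides the order of $\p$ in $\Cl(M)$. The number $e$ does not depend on $\p$, and our assumption gives
\begin{equation}\label{eq:ef}
m\nmid we,\qquad m^2\nmid wef.
\end{equation}
Choose $\gamma_\p\in\Gamma_\p$ with $\ord_\p\gamma_\p=e$. We say that a prime $\q\nmid p$ of $M$ \emph{detects} $\p$ if $m$ divides the order of $\gamma_\p$ modulo $\q$.

Suppose that $T$ is stable under complex conjugation, contains no prime above $p$, and contains a prime $\q$ which detects $\p$. Let $h$ be the order of $\p$ in the ray class group modulo $\fm$, and write $\p^h=(\beta)$ with $\beta\equiv1\pmod\fm$. Then also $\overline\beta\equiv1\pmod\fm$, and
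$$
\gamma_\p^{wh/e}=(\beta/\overline\beta)^w\equiv1\pmod\q.
$$
Hence $m\mid wh$, that is, $l^k\mid h$. It therefore suffices to find $L$ and a set of primes of $M$ not above $p$, of weight at most $\varepsilon/2$, which detects every $\p\mid\p_0$. We then add the complex conjugates.

\medskip
\emph{Step 2. A reserve of primes.}
Let $\gamma_0$ and $e_0$ be the data of Step 1 for $M=M_0$. By \eqref{eq:ef} and Lemma \ref{3.2}(i), $\gamma_0$ is not an $m^3$-th power in $M_0(\mu_{m^6})$. By the Chebotarev density theorem and Lemma \ref{3.2}(ii), there is a prime $\q_0$ of $M_0$, above some $q\notin S\cup\{p\}$, modulo which $\gamma_0$ has order divisible by $m^3$.

For any $M$ and $\p\mid\p_0$, the norm $N_{M/M_0}\gamma_\p$ lies in $\Gamma_{\p_0}$ and has valuation $ef$. Thus
$$
\prod_{\sigma\in G(M/M_0)}(\sigma\gamma_\p)^w=\gamma_0^{wef/e_0}.
$$
Let $\q$ be a prime of $M$ above $\q_0$. By \eqref{eq:ef}, the right-hand side has order divisible by $m$ modulo $\q$. As $m$ is a prime power, the same is true of some $\sigma\gamma_\p$, and then $\sigma^{-1}\q$ detects $\p$. So every $\p\mid\p_0$ is detected by a prime above $q$.

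By Proposition \ref{1.2}(ii), choose a tower $\Omega'\subset\Omega$ in which $q$ has finite residue degree. The local degrees of $M_0\Omega'$ above $q$ are bounded by some $D$. From now on, $L=L_j$ runs over an increasing sequence of finite Galois subextensions of $\Omega'/\bQ$ with union $\Omega'$.

\medskip
\emph{Step 3. Detecting most of the primes.}
The number of primes $\p\mid\p_0$ tends to infinity with $j$. Indeed, a decomposition group of $\p_0$ in the tower $M_0\Omega'/M_0$ is metabelian, because the tower is tamely ramified. If it were open, two applications of $(\ast)$ would show that the tower is finite.

Put $M_0'\defeq M_0(\mu_{m^2})$ and $M'\defeq M(\mu_{m^2})$. Let $\chi_\p$ be the character of $M'$ given by the $m$-th power residue symbol of $\gamma_\p$. Every element of $\mu(M)$ is an $m$-th power in $M'$, so $\chi_\p$ does not depend on the choice of $\gamma_\p$. Hence $\sigma\chi_\p=\chi_{\sigma\p}$ for $\sigma\in G(M'/M_0')$.

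The characters $\chi_\p$ are distinct. For if $\p\neq\p'$ lie above $\p_0$, then $\p\neq\overline{\p'}$, so $\ord_\p(\gamma_\p/\gamma_{\p'})=e$. By Lemma \ref{3.2}(i), the equality $\chi_\p=\chi_{\p'}$ would give $m\mid we$, contrary to \eqref{eq:ef}. The image of $G(M'/M_0')$ in $G(M/M_0)$ has index at most $[M_0':M_0]$, so the least number of conjugates of a $\chi_\p$ tends to infinity.

The conductor of $\chi_\p$ divides $pl^2m$, since $\chi_\p$ is unramified outside $pl$ and an $l$-adic unit congruent to $1$ modulo $l^2m$ is an $m$-th power. So Corollary \ref{2.5} applies to the tower $M_0'\Omega'/M_0'$, the sets $\{\chi_\p\}_{\p\mid\p_0}$ and $P=\{p,l\}$. Given $\eta>0$ and a large $j$, take the set that it provides, and let $T_1$ be the set of primes of $M$ below it. Then $\wt(T_1)\leq[M_0':M_0]\,\eta$. By Lemma \ref{3.2}(ii), $T_1$ detects all but at most $\eta\,[M:\bQ]$ of the primes $\p\mid\p_0$.

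For each remaining $\p$, add one prime above $q$ given by Step 2. It has weight at most $D(\log q)/[M:\bQ]$. The resulting set detects every $\p\mid\p_0$ and has weight at most
$$
\eta\,\bigl([M_0':M_0]+D\log q\bigr).
$$
The second factor does not depend on $\eta$, so this is at most $\varepsilon/2$ for small $\eta$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{3.4}
For every $\varepsilon>0$, there is an algebraic extension $\cK$ of $\bQ$ with the following properties:
\begin{itemize}
\item[(a)] $\rd(\cK)\leq33495+\varepsilon$.
\item[(b)] The residue field of every prime of $\cK$ is algebraically closed.
\item[(c)] $\cK$ contains $\sqrt{-3}$, is tamely ramified over $\bQ$, and lies in the solvable closure of $\bQ$.
\end{itemize}
\end{theorem}
\begin{proof}
Enumerate the pairs $(p,l^k)$, where $p$ and $l$ are prime numbers and $k\geq1$. Choose $\varepsilon_i>0$ with $33495\exp(\sum_i\varepsilon_i)\leq33495+\varepsilon$.

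Let $(p,l^k)$ be the $i$-th pair. Take $F$ as in Proposition \ref{3.1}, with $\ex(F)\leq\varepsilon_i/2$. Every prime $\p_0$ of $F(\sqrt{-3})$ above $p$ satisfies $\p_0\neq\overline{\p}_0$. Apply Proposition \ref{3.3} to each of these finitely many primes, so that the weights of the sets $T$ have sum at most $\varepsilon_i/2$. Let $E_i$ be the compositum of the resulting ray class fields.

Every prime of $E_i$ above $p$ has residue degree divisible by $l^k$. The moduli are squarefree, so $E_i/\bQ$ is tamely ramified, and $E_i$ satisfies (c). A prime of $E_i$ which is ramified over $\bQ$ lies above $S$, above a prime of $F$ ramified over $\bQ$, or above one of the sets $T$. Hence $\ex(E_i)\leq\varepsilon_i$.

Let $\cK$ be the compositum of all the $E_i$. It satisfies (b) and (c). A number field $K\subset\cK$ lies in some $E_1\cdots E_r$, and by \eqref{eq:rd},
$$
\log\rd(K)\leq\log\rd(E_1\cdots E_r)\leq\log33495+\sum_i\varepsilon_i.
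$$
This proves (a).
\end{proof}

\section{Corollaries}

Fix a field $\cK$ as in Theorem \ref{3.4}, with $\rd(\cK)<33496$.

\begin{cor}\label{4.1}
The field $\cK$ has cohomological dimension one. Every algebraic extension $k$ of $\bQ$ with $\rd(k)<\infty$ is contained in an algebraic extension of cohomological dimension one and of root discriminant less than $33496\rd(k)$.
\end{cor}
\begin{proof}
A totally imaginary algebraic extension of $\bQ$ whose local degrees at all primes are divisible by every integer has cohomological dimension at most one (\cite[II.3.3, Proposition 9]{Serre}). This applies to $\cK$ and to $k\cK$.

For number fields $K_1$ and $K_2$, the different of $K_1K_2/K_1$ divides that of $K_2/\bQ$. So $\rd(K_1K_2)\leq\rd(K_1)\rd(K_2)$, and $\rd(k\cK)\leq\rd(k)\rd(\cK)$. Finally, a field of finite root discriminant is not algebraically closed, so its cohomological dimension is not zero.
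\end{proof}

\begin{cor}\label{4.2}
Let $k$ be a number field and $X$ a homogeneous space of a connected linear algebraic group over $k$. Then $X$ has a point over a finite, tamely ramified extension $k'/k$ which has solvable Galois closure and satisfies $\rd(k')<33496\rd(k)$. In particular, every central simple algebra over $k$ is split by such an extension.
\end{cor}
\begin{proof}
By the theorems of Steinberg and Springer (\cite[III.2.3 and III.2.4]{Serre}), a homogeneous space of a connected linear group over a perfect field of cohomological dimension at most one has a rational point. By Corollary \ref{4.1}, $X$ has a point over $k\cK$, hence over a finite subextension $k'$. For the last assertion, take a Severi-Brauer variety.
\end{proof}

Iwasawa proved the following statement for the maximal abelian extension of $\bQ$ (cf. \cite{Iwasawa}).

\begin{cor}\label{4.3}
The maximal prosolvable quotient of $G_\cK$ is the free prosolvable group of countably infinite rank.
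\end{cor}
\begin{proof}
We first check that $\cK$ is Hilbertian. Take finitely many irreducible polynomials $f(T,X)\in\cK[T,X]$, monic and of degree at most $d$ in $X$, with coefficients in a number field $K\subset\cK$. By Hermite's theorem, the subextensions of $\cK/K$ of degree at most $d!$ generate a number field $K'$. By Hilbert's irreducibility theorem, there are infinitely many $t\in K$ for which all $f(t,X)$ are irreducible over $K'$. The coefficients of a monic factor of $f(t,X)$ over $\cK$ lie in the splitting field of $f(t,X)$ over $K$, hence in $K'$. So each $f(t,X)$ is irreducible over $\cK$.

Over a Hilbertian field, every finite split embedding problem with abelian kernel has a proper solution (\cite[\S16.4]{Fried-Jarden}). By Corollary \ref{4.1}, $G_\cK$ is projective, so the splitting assumption can be dropped. By induction, every finite embedding problem with solvable kernel has a proper solution. Iwasawa's criterion (\cite[\S24.8]{Fried-Jarden}) now gives the assertion.
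\end{proof}

\begin{rem}\label{4.4}
Every sufficiently large number field in $\cK$ is totally imaginary and has no prime of a given norm. So $\phi_\bC$ is the only non-zero Tsfasman-Vl\u adu\c t invariant of $\cK$, as in the question of \cite[\S1]{Lebacque}. This uses only that the residue fields are infinite.
\end{rem}

\begin{rem}\label{4.5}
In Corollary \ref{4.1}, cohomological dimension one cannot be strengthened to the property $C_1$, or to pseudo-algebraic closedness. Let $D>1$ be squarefree, and suppose that the smooth cubic $x^3+Dy^3+D^2z^3=0$ has a point over a number field $K$. Comparing valuations modulo $3$, we see that every prime of $K$ dividing $D$ has ramification index divisible by $3$. Hence $\rd(K)\geq D^{2/3}$. Thus, over any algebraic extension of $\bQ$ of finite root discriminant, this cubic has no point once $D$ is large.
\end{rem}

\end{document}
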